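\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\LIN}{\mathit{LIN}}
\newcommand{\ray}{U^{\mathrm{ray}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\NP}{\textnormal{\textsf{NP}}}

\title{Bayesian Agency: The Exact Power of Tractable Contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of designing a contract for an agent who has $n$ hidden actions and one of $\ell$ private types. Castiglioni, Marchesi, and Gatti showed that linear contracts are roughly as good as efficiently computable ones, and they asked whether better approximations are possible when there are few actions. We answer their question and give tight bounds for both kinds of approximation that they consider.

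First, we determine the multiplicative loss achievable in polynomial time. For every constant $C$, we give a randomized algorithm with loss $\max\{1,\, n/((n\ell)^{C/\ell}-1)\}$. Under the randomized Exponential Time Hypothesis, this is optimal up to the choice of $C$, however $n\ge 2$ and $\ell\to\infty$ are related. In particular, for $\ell\gg\log n$ the threshold is of order $n\ell/\log(n\ell)$, so linear contracts can be beaten by a logarithmic factor and by no more. With only two actions, a loss of $\ell^{1-\epsilon}$ is already \NP-hard to achieve.

Then, we consider contracts that earn at least $\OPT/\rho-g$. For every $\rho\ge1$, linear contracts achieve $g=\eu^{-\rho}/\rho$, and every smaller value is \NP-hard. For each fixed number of actions this value can be strictly improved, but the best value is $\eu^{-(1+o(1))\rho}$ even with two actions.
\end{abstract}

\section{Introduction}

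In a \emph{principal-agent} problem, an agent takes a costly action that the principal cannot see. The action produces a random outcome, and the principal influences the agent through a \emph{contract}, which attaches a payment to each outcome. In the \emph{Bayesian} version of the problem, the costs and the outcome distributions depend on a private type, of which the principal only knows the distribution. For example, a platform may post one payment scheme for workers with very different skills.

Optimal contracts are hard to compute in this model, while the best \emph{linear} contract, which pays a fixed share of the reward, is easy to find. \citet{cmg21} therefore compared linear contracts with \emph{tractable} ones, namely those computable in polynomial time. They proved that a multiplicative loss of $\ell^{1-\epsilon}$ is \NP-hard to achieve, where $\ell$ is the number of types. Their main theorems concern \emph{bi-approximations}: linear contracts earn at least $\OPT/\rho-2^{-\Omega(\rho)}$, and it is \NP-hard to earn $\OPT/\rho-2^{-\omega(\rho)}$.

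Three questions remain. With $n$ actions, linear contracts lose a factor of order $n\ell$ in the worst case, and to our knowledge no better guarantee was known for any polynomial-time algorithm. Is this factor optimal? The two bounds on bi-approximations have different constants in the exponent. What is the true trade-off? Finally, the first reduction uses about $\ell^2$ actions, and in the second the number of actions grows with $\rho$. Does the problem become easier with few actions? The last question is stated as an open problem by \citet{cmg21}.

\subsection{Original Contributions}

Our main result determines the multiplicative loss of tractable contracts. Let
\[
\Gamma_C(n,\ell):=\frac{n}{(n\ell)^{C/\ell}-1}.
\]
For every constant $C$, we give a randomized polynomial-time algorithm with loss $\max\{1,\Gamma_C\}$ (Theorem~\ref{thm:alg}). Under the randomized Exponential Time Hypothesis (ETH), no single polynomial-time algorithm achieves this for all $C$ (Theorem~\ref{thm:eth}). The lower bound holds in every regime with $n\ge2$ and $\ell\to\infty$, and for bounded $\ell$ the problem can be solved exactly. When $\ell\gg\log n$, we have $\Gamma_C\sim n\ell/(C\ln(n\ell))$. Thus, a loss of $\epsilon\, n\ell/\log(n\ell)$ is achievable for every $\epsilon>0$, while a loss of $o(n\ell/\log(n\ell))$ is not. When $\ell\ll\log n$, the threshold is $n^{1-\Theta(1/\ell)}$. We also show that a loss of $\ell^{1-\epsilon}$ is \NP-hard to achieve with just two actions, one of which is free (Theorem~\ref{thm:np}).

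For bi-approximations, the best additive term achievable in polynomial time is exactly $\eu^{-\rho}/\rho$ for every $\rho\ge1$, unless $\textsf{P}=\NP$, and linear contracts attain it (Theorems~\ref{thm:linear} and~\ref{thm:exact}). In particular, the best purely additive loss is $1/\eu$. With two actions, the exponent is still optimal: the additive term cannot be reduced to $\eu^{-(1+\epsilon)\rho}$ for large $\rho$ (Theorem~\ref{thm:two}). The exact statement, however, is false for every fixed number of actions (Theorem~\ref{thm:fixed}).

Section~\ref{sec:prelim} introduces the model and Section~\ref{sec:linear} treats linear contracts. Section~\ref{sec:alg} contains the algorithms. The main one samples a few type-action pairs and guesses which of them are cheap for the agent under an optimal contract. Either the guess leads to a very good contract, or many sampled pairs can be charged independently of each other. Section~\ref{sec:hard} contains the lower bounds. Our reductions use few actions because they spread the many scales of a hard instance over types, and because a fixed fee, rather than a competing action, makes partial solutions unprofitable.

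\subsection{Related Works}

\citet{drt19} show that, with a single type, the worst-case loss of linear contracts is $n$. Our hard instances contain a version of their equal-revenue construction. \citet{gsw21} introduce the Bayesian problem concurrently with \citet{cmg21}. They show that linear contracts lose a factor of $\Theta(n\ell)$ in general, and of $\Theta(n\log\ell)$ when the types are equally likely and share their costs. They also prove \textsf{APX}-hardness with five actions, and they relate the principal's utility to the derivative of the agent's, an identity that we use throughout. \citet{cmg22} study menus of contracts.

When the type is a single number that scales the costs \citep{adt21}, multiplicative approximation is as hard as in the general model \citep{cclxz25}, although the reduction increases the number of actions. That model admits an additive approximation scheme \citep{bcc25}.

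Several of our tools come from earlier work. Mixing a contract with a linear one to repair approximate incentives is due to \citet{drt21}. Our leave-one-out argument is modeled on the sampling lemma for linear programming \citep{clarkson95,gw01}. The extremal role of the truncated equal-revenue distribution is familiar from monopoly pricing \citep{bs08}. The reductions for bi-approximations start from label cover, as in \citet{cmg21}. They borrow biased random subsets from \citet{ds05} and queries to many provers from \citet{feige98}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Bayesian Principal-Agent Problem}

We use the model of \citet{cmg21}. There are a set $\Theta$ of $\ell$ types, a set $A$ of $n$ actions, and a finite set $\Omega$ of outcomes. We write $N:=n\ell$. Type $\theta$ has probability $\mu_\theta>0$. Action $a$ costs this type $c_{\theta,a}\in[0,1]$ and yields outcome $\omega$ with probability $F_{\theta,a,\omega}$. Outcome $\omega$ has reward $r_\omega\in[0,1]$, and $R_{\theta,a}:=\sum_\omega F_{\theta,a,\omega}r_\omega$. Some action has cost zero for all the types. All the data are rational and given explicitly.

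\subsection{Contracts}

A contract is a vector $p\in\mathbb{R}_+^\Omega$ of payments. The agent plays a \emph{best response}, that is, an action maximizing expected payment minus cost, and breaks ties in the principal's favor. The principal earns the expected reward minus the expected payment.

It is convenient to identify $p$ with the vector $q=r-p$ that the principal retains. Contracts then form the convex set $Q:=\{q: q\le r\}$, which contains $0$. Linear contracts are the vectors $\beta r$ with $\beta\in[0,1]$. Define
\[
w_{\theta,a}:=\mu_\theta(R_{\theta,a}-c_{\theta,a}),\qquad
\pi_{\theta,a}(q):=\mu_\theta\sum_\omega F_{\theta,a,\omega}q_\omega,\qquad
V_\theta(q):=\max_{a\in A}\,\{w_{\theta,a}-\pi_{\theta,a}(q)\}.
\]
We think of $\pi_{\theta,a}(q)$ as the \emph{price} of the action. It may be negative. The principal's utility $U(q)$ is the sum of the prices of the chosen actions. The agent's utility is $V(q):=\sum_\theta V_\theta(q)$. Each $V_\theta$ is convex and, because of the free action, non-negative on $Q$. The optimal welfare is $W:=V(0)$, and $V(r)=0$.

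For $q\in Q$, the function $\beta\mapsto V(\beta q)$ is piecewise linear with at most $(n-1)\ell$ breakpoints. Between them, its derivative is $-U(\beta q)/\beta$. By the tie-breaking rule,
\[
\ray(q):=\max_{\beta\in[0,1]}U(\beta q)\ge 0
\]
is attained at a breakpoint or an endpoint, so a maximizer can be found in polynomial time. For $0<\beta_0\le1$, integration gives
\begin{equation}\label{eq:ray}
V(\beta_0q)-V(q)=\int_{\beta_0}^1\frac{U(\beta q)}{\beta}\,d\beta\le \ray(q)\ln\frac1{\beta_0}.
\end{equation}

\subsection{Approximation Guarantees of Contracts}

Let $\OPT:=\max_{q\in Q}U(q)$ and $\LIN:=\ray(r)$, so that $\LIN\le\OPT\le W$. An optimal contract exists, and one can be found by solving $n^\ell$ linear programs \citep{cmg21,gsw21}. A contract has \emph{loss} $\rho$ if it earns at least $\OPT/\rho$. It is a \emph{$(\rho,g)$-bi-approximation} if it earns at least $\OPT/\rho-g$. A randomized algorithm must meet its guarantee with probability at least $2/3$.

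The \emph{randomized ETH} \citep{ip01,dhmtw14} states that, for some $\epsilon_0>0$, no bounded-error algorithm decides 3-SAT on $v$ variables in time $O(2^{\epsilon_0v})$. We write $[k]:=\{1,\dots,k\}$ and $x^+:=\max\{x,0\}$.

\section{Linear versus Optimal Contracts}\label{sec:linear}

The first bound below is known \citep{drt19,gsw21}. The second one is an easy sharpening of the bi-approximation guarantee of \citet{cmg21}.

\begin{theorem}\label{thm:linear}
It holds $W\le N\cdot\LIN$. Moreover, $W\le\beta_0+\LIN\cdot\ln(1/\beta_0)$ for every $\beta_0\in(0,1]$. Hence, for every $\rho\ge1$, the best linear contract is a $(\rho,\eu^{-\rho}/\rho)$-bi-approximation.
\end{theorem}

\begin{proof}
We have $W=\int_0^1U(\beta r)\,d\beta/\beta$. The integrand is a non-negative step function with at most $N$ steps. A step of height $h$ that ends at $\beta$ has area at most $\beta h\le\LIN$, which proves the first claim. Since rewards are at most $1$, we have $V(\beta_0r)\ge W-\beta_0$. The second claim now follows from~\eqref{eq:ray} with $q=r$, and the third one by taking $\beta_0=\eu^{-\rho}$.
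\end{proof}

\section{Beating Linear Contracts}\label{sec:alg}

\subsection{Multiplicative Approximations}

\begin{theorem}\label{thm:alg}
For every integer $C\ge1$, there is a randomized polynomial-time algorithm that finds a contract with loss $\max\{1,\Gamma_C(n,\ell)\}$.
\end{theorem}

Throughout this subsection, $e=(\theta,a)$ denotes one of the $N$ type-action pairs, and $\theta(e)$ is its type. We assume $W>0$, since otherwise $q=0$ is optimal. Let
\[
\delta:=\frac1{100N^3},\qquad \C:=\{q\in Q:V(q)\le W\}.
\]
The set $\C$ is convex and contains $0$. Thus, a non-negative combination of points of $\C$ with total weight at most $s$ lies in $s\C$. A set $S$ of pairs is \emph{admissible} if it has at most one pair of each type. For such a set, define the concave function
\[
\Psi_S(y):=\sum_{e\in S}\Big(w_e-\tfrac12\pi_e(y)-V_{\theta(e)}(y)\Big).
\]
Given $k\in[N]$, the algorithm works as follows.
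\begin{enumerate}
\item Draw pairs $e_1,\dots,e_k$ independently and uniformly.
\item For every admissible $S\subseteq\{e_1,\dots,e_k\}$:
\begin{enumerate}
\item find $q_S$ minimizing $V(q)$ subject to $q\in Q$ and $\pi_e(q)\le W/\delta$ for all $e\in S$, and record a contract attaining $\ray(q_S)$;
\item find $y_S$ maximizing $\Psi_S$ over $2\delta\C$, and record $y_S/2$.
\end{enumerate}
\item Return the best recorded contract.
\end{enumerate}
Both optimization problems are linear programs of polynomial size, and $0$ is feasible for both. In particular, $q_S\in\C$. We use a fixed deterministic solver, so that $q_S$ depends only on $S$. If $k_\theta$ samples have type $\theta$, the number of admissible sets is at most $\prod_\theta(1+k_\theta)\le(1+k/\ell)^\ell$.

The main obstacle is that a contract tailored to a few types may lose money on all the others. The next lemma shows that such losses are small close to $0$. It also shows that $\Psi_S$ is bounded above on $2\delta\C$.

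\begin{lemma}\label{lem:small}
Let $y\in\frac12\C$.
\begin{enumerate}
\item[(i)] If $e$ is a best response at $y$, then $\pi_e(q)\ge-2W$ for all $q\in\C$.
\item[(ii)] If $y=y'+\sum_js_jq_j$ with $s_j\ge0$ and $q_j\in\C$, then $V_\theta(y)\le V_\theta(y')+2W\sum_js_j$ for all $\theta$.
\item[(iii)] If $y\in2\delta\C$ and $S$ is admissible, then $U(y/2)\ge\Psi_S(y)-2\delta\ell W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $q\in\C$ satisfies $w_e-\pi_e(q)\le V(q)\le W$. Applying this to $2y$ gives $0\le w_e-\pi_e(y)\le(w_e+W)/2$. Hence $w_e\ge-W$, and $\pi_e(q)\ge w_e-W\ge-2W$ for all $q\in\C$. This proves (i). Item (ii) follows by evaluating at $y'$ a best response to $y$.

For (iii), let $e'$ be the pair chosen by type $\theta$ at $y/2\in\delta\C$. By (i), its price is at least $-2\delta W$. If $S$ contains a pair $e$ of type $\theta$, we use instead
\[
\pi_{e'}(y/2)=V_\theta(y/2)-\big(w_{e'}-\pi_{e'}(y)\big)\ge w_e-\tfrac12\pi_e(y)-V_\theta(y).
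\]
Summing over the types concludes the proof.
\end{proof}

\begin{lemma}\label{lem:exp}
The expected utility of the returned contract is at least $\OPT/\rho_k$, where $\rho_k:=16\max\{N/k,\,\ln(1/\delta)\}$.
\end{lemma}

\begin{proof}
Fix an optimal contract $q^\star$, and let $e^\star_\theta$ be the pair chosen by type $\theta$ at $q^\star$. Then $V(q^\star)+\OPT=\sum_\theta w_{e^\star_\theta}\le W$, so $q^\star\in\C$. Call a pair \emph{cheap} if $\pi_e(q^\star)\le W/\delta$, and let $\tilde w_e:=w_e-\delta\pi_e(q^\star)$.

For $q\in\C$, define the \emph{gain} $g_e(q)$ as the maximum of $0$ and the values $t\pi_e(q)$, over all $t\in[0,\delta^2]$ such that $e$ is a best response at $\delta q^\star+tq$. If $g_e(q)>0$, then $\tilde w_e-g_e(q)\ge0$. Since $w_e\le W$, this shows that $e$ is cheap. Finally, call $q$ \emph{good} if $\ray(q)\ge\OPT/(8\ln(1/\delta))$.

\paragraph{First Step}
We show that, if $q\in\C$ satisfies $V(q)\le V(q^\star)$ and is not good, then
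\begin{equation}\label{eq:gains}
\sum_eg_e(q)\ge\OPT/2.
\end{equation}
By~\eqref{eq:ray}, $V(\delta^2q)\le V(q^\star)+\OPT/4$. Lemma~\ref{lem:small}(ii) and $W\le N\cdot\OPT$ then give
\[
V(\delta q^\star+\delta^2q)\le V(\delta^2q)+2\delta\ell W\le V(q^\star)+\OPT/4+\OPT/50.
\]
On the other hand, the pairs $e^\star_\theta$ show that $V(\delta q^\star)\ge V(q^\star)+(1-\delta)\OPT$. Thus, $V(\delta q^\star+tq)$ decreases by at least $\OPT/2$ as $t$ goes from $0$ to $\delta^2$.

For each type, split $[0,\delta^2]$ into closed intervals on which one pair is a best response, using each pair at most once. On the interval $[t',t'']$ of pair $e$, the utility of the type decreases by $(t''-t')\pi_e(q)\le g_e(q)$. This proves~\eqref{eq:gains}.

\paragraph{Second Step}
For $i\in[k]$, build a set $T_i$ from the samples $e_j$ with $j\ne i$ as follows. For every type that has a cheap sample among them, keep one with the largest $\tilde w$, breaking ties by a fixed order. The set $T_i$ is admissible, so the algorithm computes $q_i:=q_{T_i}$. Since $q^\star$ is feasible for this program, $V(q_i)\le V(q^\star)$. Let $G_i:=g_{e_i}(q_i)$.

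The vectors $q_i$ are identically distributed. If they are good with probability at least $1/2$, then step 2(a) earns at least $\OPT/(16\ln(1/\delta))$ in expectation, and we are done. Otherwise, since $e_i$ is uniform and independent of $q_i$, inequality~\eqref{eq:gains} gives
\begin{equation}\label{eq:EG}
\E\Big[\sum_{i\in[k]}G_i\Big]\ge\frac{k\cdot\OPT}{4N}.
\end{equation}

\paragraph{Third Step}
We show that the gains $G_i$ can be collected simultaneously. Let $I:=\{i:G_i>\delta W\}$. For $i\in I$, let $t_i\le\delta^2$ attain $G_i$, and let $y_i:=\delta q^\star+t_iq_i$.

Fix $i\in I$. The pair $e_i$ is cheap and is a best response at $y_i$. If $e'\in T_i$ has the same type, then
\[
\tilde w_{e_i}-G_i\ge\tilde w_{e'}-t_i\pi_{e'}(q_i)\ge\tilde w_{e'}-\delta W.
\]
Hence $\tilde w_{e_i}>\tilde w_{e_j}$ for every $j\neq i$ such that $e_j$ is cheap and has the type of $e_i$. It follows that the pairs $e_i$ with $i\in I$ have distinct types, so that $S:=\{e_i:i\in I\}$ is admissible. It also follows that $e_i\in T_j$, and thus $\pi_{e_i}(q_j)\le W/\delta$, for all $i\in I$ and $j\ne i$.

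Let $y:=\delta q^\star+\sum_{i\in I}t_iq_i$. Since $k\delta^2\le\delta$, we have $y\in2\delta\C$. For $i\in I$, the last observation and Lemma~\ref{lem:small} give
\begin{align*}
\pi_{e_i}(y)&\le\pi_{e_i}(y_i)+k\delta W,\\
V_{\theta(e_i)}(y)&\le w_{e_i}-\pi_{e_i}(y_i)+2k\delta^2W,\\
\pi_{e_i}(y_i)&\ge G_i-2\delta W.
\end{align*}
Therefore, the term of $e_i$ in $\Psi_S(y)$ is at least $G_i/2-2k\delta W$. For $i\notin I$, this quantity is negative. By Lemma~\ref{lem:small}(iii),
\[
U(y_S/2)\ge\frac12\sum_{i\in[k]}G_i-2k^2\delta W-2\delta\ell W\ge\frac12\sum_{i\in[k]}G_i-\frac{k\cdot\OPT}{25N}.
\]
By~\eqref{eq:EG}, the expectation of the right-hand side is at least $k\cdot\OPT/(16N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The returned contract always earns between $0$ and $\OPT$. By Lemma~\ref{lem:exp}, it earns at least $\OPT/(2\rho_k)$ with probability at least $1/(2\rho_k)$. The best of $O(\rho_k)$ independent runs thus has loss $2\rho_k$ with probability at least $2/3$.

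If $\ell<4C$, or if $N$ is below a suitable constant depending on $C$, we compute an optimal contract. Otherwise, $\Gamma_C\ge N^{1/4}\ge32\ln(1/\delta)$. Indeed, if $n\ge\ell$, then $\Gamma_C\ge n/N^{1/4}\ge N^{1/4}$. If $n<\ell$, then $N^{C/\ell}-1\le2C\ln N/\ell$, and so $\Gamma_C\ge N/(2C\ln N)$.

Take $k:=\lceil32N/\Gamma_C\rceil\le N$, which gives $2\rho_k\le\Gamma_C$. This $k$ is the least integer with $(1+k/(32\ell))^\ell\ge N^C$. Hence $(1+k/\ell)^\ell\le(1+k/(32\ell))^{32\ell}\le(2N^C)^{32}$, and the running time is polynomial.
\end{proof}

\subsection{Bi-Approximation Guarantees}

\begin{theorem}\label{thm:fixed}
For every $n$ and $\rho\ge1$, there is $g<\eu^{-\rho}/\rho$ such that a $(\rho,g)$-bi-approximation can be computed in polynomial time on instances with $n$ actions.
\end{theorem}

\begin{proof}
Fix a rational $\zeta$ with $0<\zeta\le\eu^{-\rho}/(20n)$. Let $A_\theta:=\{a:w_{\theta,a}\ge V_\theta(0)-\zeta\mu_\theta\}$ and
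\[
\bar\pi(q):=\sum_\theta\frac1{|A_\theta|}\sum_{a\in A_\theta}\pi_{\theta,a}(q).
\]
Then $V(q)\ge W-\zeta-\bar\pi(q)$ for every $q$. Let $\hat q$ minimize $\bar\pi(q)$ subject to $q\in Q$ and $V(q)\le\zeta/20$. This linear program is feasible because $V(r)=0$, and it is bounded by the previous inequality. We return a contract earning $\max\{\LIN,\ray(\hat q)\}$.

If $L:=\LIN\ge1/2$, Theorem~\ref{thm:linear} with $\beta_0=L$ gives $W-\rho L\le L(1+\ln(1/L)-\rho)$. This function of $L$ has its unique maximum $\eu^{-\rho}$ at $L=\eu^{-\rho}<1/2$, so on $[1/2,1]$ it is at most a constant smaller than $\eu^{-\rho}$. If $W-\OPT\ge\zeta/20$, Theorem~\ref{thm:linear} gives $\OPT-\rho L\le\eu^{-\rho}-\zeta/20$.

In the remaining case, $W\le1/2+L\ln2\le0.85$. Let $q^\star$ be optimal, with chosen actions $a^\star_\theta$. Then
\[
V(q^\star)+\sum_\theta\big(V_\theta(0)-w_{\theta,a^\star_\theta}\big)=W-\OPT<\zeta/20.
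\]
So $q^\star$ is feasible for the program, and the types with $a^\star_\theta\in A_\theta$ have total probability at least $0.95$. Every price $\pi_{\theta,a}(q^\star)$ is at most $\mu_\theta$, and the price of $a^\star_\theta$ is at most $V_\theta(0)\le\mu_\theta$. Thus,
\[
\bar\pi(\hat q)\le\bar\pi(q^\star)\le1-\frac{0.95-W}{n}\le1-\frac1{10n}.
\]
By~\eqref{eq:ray} with $\beta_0=\eu^{-\rho}$,
\[
\rho\,\ray(\hat q)\ge W-\zeta-\eu^{-\rho}\bar\pi(\hat q)-\frac{\zeta}{20}\ge\OPT-\eu^{-\rho}\Big(1-\frac1{25n}\Big).\qedhere
\]
\end{proof}

\section{The Limits of Tractable Contracts}\label{sec:hard}

All our instances have the following shape. There are an outcome $\omega^+$ of reward $1$, an outcome $\omega^-$ of reward $0$, and some \emph{signals} $\omega_j$ of reward $0$. A \emph{form} is a linear function $\phi(x)=\sum_j\phi_jx_j$ with non-negative rational coefficients.

For $R<1$, the action $\langle R,c,\phi\rangle$ has cost $c$. It yields $\omega^+$ with probability $R$, signal $\omega_j$ with probability $\xi\phi_j$, and $\omega^-$ otherwise. The rational $\xi>0$ is chosen so small that these are valid distributions and that $\xi\sum_j\phi_j\le1$ for every form mentioned in the construction. The action $\langle0,0,0\rangle$ is called \emph{idle}. We pad action sets with copies of a free action, and we split types into identical copies when more types are needed.

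Given a contract $p$, let
\[
p_0:=p_{\omega^-},\qquad\beta:=1-(p_{\omega^+}-p_0),\qquad x_j:=\xi(p_{\omega_j}-p_0),\qquad\bar x_j:=x_j^+.
\]
The action $\langle R,c,\phi\rangle$ gives the agent $p_0+(1-\beta)R+\phi(x)-c$, and it gives the principal $\beta R-\phi(x)-p_0$. Every $x\ge0$ can be realized with $p_0=0$ and $\beta=1$. Since $x_j\ge-\xi p_0$, every form in use, and every maximum of such forms, satisfies
\begin{equation}\label{eq:pos}
\phi(\bar x)-p_0\le\phi(x)\le\phi(\bar x).
\end{equation}

\subsection{From Test Systems to Contracts}

We say that a function has \emph{width} $\chi$ if it is given as the maximum of at most $\chi$ forms.

\begin{definition}
A \emph{test system} consists of \emph{tests} $f_1,\dots,f_M$, a distribution $\nu$ on $[M]$ with full support, and \emph{constraints} $h_1,\dots,h_J$. Tests and constraints are maxima of forms on $\mathbb{R}^d$.
\begin{itemize}
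\item The system is \emph{$s_1$-complete} if there is $z\ge0$ at which all the tests and constraints are at most $1$, and $\nu\{i:f_i(z)=1\}\ge s_1$.
\item The system is \emph{$(s_0,\eta)$-sound} if every $z\ge0$ with $\frac1J\sum_j(h_j(z)-1)^+\le\eta$ satisfies $\nu\{i:f_i(z)\ge1-\eta\}\le s_0$.
\end{itemize}
\end{definition}

A test \emph{passes} at $z$ if $f_i(z)\ge1-\eta$. The next lemma turns any positive gap between $s_1$ and $s_0+\eta$ into an arbitrarily large multiplicative gap.

\begin{lemma}\label{lem:red}
Let $\ell_0,n_0,\chi\ge1$ and $n\ge1+\chi n_0$ be integers. Let $\lambda\in(1,2]$ and $s_0,\eta>0$ be rationals with $s_0+\eta\le1$. Set $K:=\ell_0n_0$ and $Z:=\eta\lambda^{-K}/(80K)$. Given a test system with tests of width $\chi$ and constraints of width $n-1$, we can build an instance with $n$ actions and $(\ell_0+1)M+J+2$ types such that:
\begin{itemize}
\item if the system is $s_1$-complete, then $\OPT\ge(s_1-s_0-\eta)(1-1/\lambda)KZ$;
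\item if the system is $(s_0,\eta)$-sound, then $\OPT\le\lambda Z$.
\end{itemize}
The construction takes time polynomial in $n$, $K$, and the size of the input.
\end{lemma}

\begin{proof}
We first describe an equal-revenue \emph{skeleton}. Let $\delta:=\eta/(4K)$ and $L:=5Z$. For $j\in[K]$, let
\[
u_j:=\delta\lambda^{-j}/2,\qquad D_j:=(1-1/\lambda)L/u_j.
\]
Then $\sum_{i\le j}D_i\le L/u_j$ for every $j$, and $L/u_K=1/2$. Split $[K]$ into $\ell_0$ consecutive blocks of $n_0$ indices, one for each skeleton type $\theta$. Let $\mu^0_\theta$ be the fraction of $\sum_jD_j$ that falls in the block of $\theta$. For $a\in\{0,\dots,n_0\}$, let
\[
R_{\theta,a}:=\frac1{\mu^0_\theta}\sum D_j,\qquad c_{\theta,a}:=\frac1{\mu^0_\theta}\sum(1-u_j)D_j,
\]
where the sums range over the first $a$ indices of the block. The skeleton has two properties.
\begin{enumerate}
\item[(P1)] $R_{\theta,a}\le1/2$ and $0\le R_{\theta,a}-c_{\theta,a}\le\delta c_{\theta,a}$. The optimal welfare is $W_0:=\sum_ju_jD_j=(1-1/\lambda)KL$, and $W_0\le\delta\le\eta/4$.
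\item[(P2)] If $b>0$ and every type picks an action $a_\theta$ maximizing $(1-b)R_{\theta,a}-c_{\theta,a}$, then $b\sum_\theta\mu^0_\theta R_{\theta,a_\theta}\le L$.
\end{enumerate}
The first is immediate. For the second, index $j$ contributes $(u_j-b)D_j/\mu^0_\theta$ to the objective, and $u_j$ is decreasing. So only indices with $u_j\ge b$ are used, and their values $D_j$ sum to at most $L/b$.

\paragraph{Construction}
There are signals for the variables $x_1,\dots,x_d$ of the system and for one more variable $x_0$. Let $s:=s_0/(1-\eta)$, so that $s\le s_0+\eta\le1$. The types form five groups, each of probability $1/5$.
\begin{itemize}
\item The first group has a \emph{worker} $(\theta,i)$, of probability $\mu^0_\theta\nu_i/5$, for every skeleton type $\theta$ and test $i$. It has the idle action and the actions $\langle R_{\theta,a},\,c_{\theta,a},\,c_{\theta,a}(x_0+\phi)/2\rangle$, for every $a\in[n_0]$ and every form $\phi$ of $f_i$.
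\item The \emph{guard} of a function $h$ has the idle action and an action $\langle1/2,1/2,\phi/2\rangle$ for every form $\phi$ of $h$. The next three groups consist of the guard of $x_0$, the guards of the tests weighted by $\nu$, and the guards of the constraints weighted uniformly.
\item The last group is a \emph{collector}, whose only action is $\langle0,0,sW_0x_0\rangle$.
\end{itemize}

\paragraph{Overview}
The signals reimburse a fraction of each worker's cost. Margins in the skeleton are tiny, so this is useful only when the corresponding test passes. The guards prevent the principal from passing tests by overpaying. The collector charges a fee that cancels the profit from a fraction $s_0$ of the tests.

\paragraph{Completeness}
Take $p_0=0$, $\beta=1$, and $x=(1,z)$, where $z$ witnesses completeness. No worker or guard can obtain positive utility, so each of them is willing to stay idle and gives the principal at least $0$. If $f_i(z)=1$, the workers of test $i$ can have any skeleton action fully reimbursed. By the tie-breaking rule, they give the principal $W_0$ on average. The collector costs $sW_0$. Thus, $\OPT\ge(s_1-s)W_0/5$, as required.

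\paragraph{Soundness}
Fix a contract, and let $U$ be its utility. The guard of $h$ gives the principal $-p_0-\frac12(h(x)-\beta)^+$. By~\eqref{eq:pos}, this is at most $-\frac12(h(\bar x)-\beta)^+$. Similarly, the collector gives at most $-sW_0\bar x_0$.

Fix a test $i$, and let $\gamma:=(x_0+f_i(x))/2\ge-p_0$. Each worker of this test picks a skeleton action maximizing $(1-\beta)R_{\theta,a}-(1-\gamma)c_{\theta,a}$. Let $R$ and $c$ be the $\mu^0$-averages of the chosen rewards and costs, and let $w:=R-c\in[0,W_0]$. Conditional on these workers, the principal earns $U_i:=\beta R-\gamma c-p_0$. We claim that
\begin{equation}\label{eq:Ui}
U_i\le L+\beta^+W_0.
\end{equation}
If $\gamma\ge\beta$, then $U_i\le\beta w$. If $1\le\gamma<\beta$, then comparison with the idle action gives $U_i\le w\le\beta W_0$. If $\gamma<\min\{1,\beta\}$, the workers behave as in (P2) with $b:=(\beta-\gamma)/(1-\gamma)$, and so
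\[
U_i=\gamma w+(1-\gamma)bR-p_0\le\gamma w+(1-\gamma)L-p_0.
\]
This is at most $L+\beta^+W_0$ if $\gamma\ge0$, and at most $L$ if $-p_0\le\gamma<0$. The claim follows.

If $\beta\le1/K$, then~\eqref{eq:Ui} gives $5U\le L+W_0/K=(2-1/\lambda)L\le\lambda L$, and we are done. So assume $\beta>1/K$, and let $z:=\bar x/\beta$. If $\gamma<\beta-\delta$, the workers of test $i$ stay idle and $U_i\le0$. Indeed, by (P1), every other action has
\[
(1-\beta)R_{\theta,a}-(1-\gamma)c_{\theta,a}=(1-\beta)(R_{\theta,a}-c_{\theta,a})-(\beta-\gamma)c_{\theta,a}<0.
\]
Since $\delta/\beta\le\eta/4$, only tests in $P:=\{i:z_0+f_i(z)\ge2-\eta/2\}$ can have $U_i>0$. Hence,
\[
5U\le L+\beta\big[\nu(P)W_0-sW_0z_0-H\big],
\]
where
\[
2H:=(z_0-1)^++\sum_i\nu_i(f_i(z)-1)^++\frac1J\sum_j(h_j(z)-1)^+.
\]
It remains to show that the bracket is not positive. There are three cases.
\begin{itemize}
\item If $z_0>1+\eta/2$, or if the last term of $2H$ exceeds $\eta$, then $H\ge\eta/4\ge W_0$.
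\item If $z_0<1-\eta$, then $f_i(z)>1+\eta/2$ for all $i\in P$, so $H\ge\nu(P)\eta/4\ge\nu(P)W_0$.
\item Otherwise, all the tests in $P$ pass, and soundness gives $\nu(P)\le s_0\le sz_0$.\qedhere
\end{itemize}
\end{proof}

\subsection{The Limits of Multiplicative Approximations}

We now encode 3-SAT with few tests. Formulas have three literals per clause, possibly repeated, and no repeated clauses.

\begin{lemma}\label{lem:sat}
Let $B,b,t\ge1$ be integers, and let $\varphi$ be a formula with $Bb$ variables. Set $\chi:=2^{t-1}$, $M:=2B\lceil6b/t\rceil$, and $J_0:=B+|\varphi|$, where $|\varphi|$ is the number of clauses. Let $\ell_0,n_0\ge1$ and $n\ge1+\chi n_0$, and set $K:=\ell_0n_0$. In time polynomial in $B$, $2^b$, $n$, and $K$, we can compute a number $Z>0$ and an instance with $n$ actions and $(\ell_0+1)M+\lceil J_0/(n-1)\rceil+2$ types such that $\OPT\ge KZ/(64B)$ if $\varphi$ is satisfiable, and $\OPT\le2Z$ otherwise.
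\end{lemma}

\begin{proof}
A Hamming ball of radius $3b/2$ in $\{0,1\}^{6b}$ has at most $2^{5b}$ points. Thus, a greedy procedure assigns to the strings $\alpha\in\{0,1\}^b$ codewords of length $6b$ with pairwise distances larger than $3b/2$. Pad each codeword with zeros and cut it into $k:=\lceil6b/t\rceil$ \emph{symbols} of $t$ bits. Two codewords differ in more than $k/8$ symbols. This is clear if $k=1$, and otherwise it follows from $k<12b/t$.

\paragraph{Construction}
Split the variables of $\varphi$ into $B$ blocks of size $b$. The system has a variable $z_{i,\alpha}$, called the \emph{mass} of $\alpha$, for every block $i$ and assignment $\alpha\in\{0,1\}^b$ to that block. The mass of a symbol at position $j$ of block $i$ is the total mass of the assignments whose codeword has that symbol there.

For every block, position, and bit, there is a test equal to the largest mass of a symbol that starts with that bit. These are $M$ tests of width $\chi$, and $\nu$ is uniform.

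The constraints are made of $J_0$ forms, grouped into $\lceil J_0/(n-1)\rceil$ maxima. For every block, one form is its total mass. For every clause, one form is half of the sum, over its three literals, of the mass of the assignments falsifying the literal. Let $\eta:=1/(100k(J_0+1))$ and $s_0:=1/2-1/(16B)$.

\paragraph{Completeness}
Given a satisfying assignment, put mass $1$ on its restriction to each block. All the tests and constraints are at most $1$, and half of the tests equal $1$. The system is $1/2$-complete.

\paragraph{Soundness}
Suppose that some $z$ violates $(s_0,\eta)$-soundness. Then each of the $J_0$ forms is at most $1+J_0\eta$, and more than $Bk-k/8$ tests pass. Call a position of a block \emph{decided} if one of its symbols has mass at least $1-\eta$. The other symbols at that position then have total mass at most $1/(100k)$, so only one of its two tests passes. Therefore, every block has fewer than $k/8$ undecided positions.

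In each block, at most one codeword agrees with all the decided symbols, and the other codewords have total mass at most $1/100$. Since some position is decided, one assignment has mass at least $0.98$. These assignments satisfy $\varphi$, because a falsified clause would make its form at least $1.47>1+J_0\eta$. So the system is $(s_0,\eta)$-sound whenever $\varphi$ is unsatisfiable.

Finally, apply Lemma~\ref{lem:red} with $\lambda=2$, and note that $1/2-s_0-\eta\ge1/(32B)$.
\end{proof}

A \emph{regime} is a sequence $(n_b,\ell_b)_{b\ge1}$, computable in time $2^{O(b)}$, such that $n_b\ge2$, $\ell_b\to\infty$, and $2^b\le n_b\ell_b\le2^{b+1}$ for all large $b$. For instance, $n_b$ may be any constant larger than $1$, or $\ell_b$ may grow as slowly as $\log b$.

\begin{theorem}\label{thm:eth}
Assume the randomized ETH. For every regime and every randomized polynomial-time algorithm, there is a constant $C$ such that, for infinitely many $b$, the algorithm fails to achieve loss $\Gamma_C(n_b,\ell_b)$ on some instance with $n_b$ actions and $\ell_b$ types. For deterministic algorithms, the ETH suffices.
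\end{theorem}

\begin{proof}
Suppose that, for every $C$, the algorithm achieves loss $\Gamma_C(n_b,\ell_b)$ for all large $b$. Fix an integer $B$. Given a formula with $v$ variables, let $b:=\lceil v/B\rceil$ and add dummy variables to reach $Bb$. Write $(n,\ell):=(n_b,\ell_b)$. All the estimates below hold when $b$ is large compared to $B$.

We apply Lemma~\ref{lem:sat} with
\[
t:=\lceil96Bb/\ell\rceil,\qquad\ell_0:=\lfloor\ell/(2M)\rfloor,\qquad n_0:=\lfloor(n-1)/\chi\rfloor.
\]
Let us check that these parameters fit. We have $M\le\ell/8+2B\le\ell/4$ and $M\le12Bb$. Since $J_0=O((Bb)^3)$ and $N\ge2^b$, we also have
\[
\lceil J_0/(n-1)\rceil+2\le2J_0\ell/N+3\le\ell/4.
\]
So the instance has at most $\ell$ types. Next, $\chi\le N^{96B/\ell}\le\sqrt N$. If $t=1$, then $\chi=1\le n-1$. If $t\ge2$, then $\ell<96Bb$, and so $\chi\le\sqrt N\le n-1$. Thus, $\ell_0\ge\ell/(4M)$ and $n_0\ge n/(4\chi)$.

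The ratio between the two bounds of Lemma~\ref{lem:sat} is
\[
\frac K{128B}\ge\frac N{2^{15}B^2b\chi}.
\]
Let $C':=2^{16}B^2$ and $C:=96B+C'$. Then
\[
\frac N{\Gamma_C}=\ell\big(N^{C/\ell}-1\big)\ge\ell\chi\big(N^{C'/\ell}-1\big)\ge\chi C'\ln N>2^{15}B^2b\chi.
\]
Hence, the ratio exceeds $\Gamma_C$. We can decide the formula by checking whether the returned contract earns more than $2Z$. For large $b$, the whole procedure takes time $2^{\kappa b}$, where $\kappa$ depends on the algorithm and the regime, but not on $B$. Choosing $B>\kappa/\epsilon_0$ contradicts the hypothesis.
\end{proof}

\begin{theorem}\label{thm:np}
For every $\epsilon>0$, it is \NP-hard to find a contract with loss $\ell^{1-\epsilon}$, even when there are two actions.
\end{theorem}

\begin{proof}
Given a formula with $v$ variables, apply Lemma~\ref{lem:sat} with $B=v$, $b=t=n_0=1$, $n=2$, and $\ell_0=v^{\lceil3/\epsilon\rceil+3}$. The instance has polynomial size and $\ell=\Theta(v\ell_0)$ types. The ratio between the two bounds is $\ell_0/(128v)=\Omega(\ell/v^2)$, which exceeds $\ell^{1-\epsilon}$ for large $v$.
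\end{proof}

\subsection{The Limits of Bi-Approximations}

A \textsf{LABEL-COVER} instance is a bipartite graph $(X,Y,E)$ with a map $\Pi_{uv}:\Sigma\to\Sigma$ for every edge $(u,v)\in E\subseteq X\times Y$. A labeling of the vertices \emph{satisfies} the edge if $\Pi_{uv}$ sends the label of $u$ to that of $v$.

\begin{theorem}[\citealp{almss98,raz98}]\label{thm:lc}
For every $\epsilon'>0$, there is a finite set $\Sigma$ for which it is \NP-hard to distinguish instances where some labeling satisfies all the edges from instances where every labeling satisfies at most a fraction $\epsilon'$ of them.
\end{theorem}

For variables $z_{u,\sigma}$ and a set $S\subseteq\Sigma$, we write $z_u(S):=\sum_{\sigma\in S}z_{u,\sigma}$.

\begin{theorem}\label{thm:two}
For every $\epsilon>0$, there is $\kappa>0$ such that, for every $\rho\ge1$, it is \NP-hard to find a $(\rho,\kappa\,\eu^{-(1+\epsilon)\rho})$-bi-approximation, even when there are two actions.
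\end{theorem}

\begin{proof}
It suffices to prove the claim with $1+21\epsilon$ in the exponent, for rational $\epsilon\le1/100$. Choose an integer $k$ with $(1-\epsilon)^k\le\epsilon$, and use Theorem~\ref{thm:lc} with $\epsilon':=\epsilon/k^2$. Let $\eta:=(\epsilon/(20|\Sigma|))^2$.

\paragraph{Construction}
The test system has a variable $z_{u,\sigma}$ for every vertex $u\in X\cup Y$ and label $\sigma$. Each edge $(u,v)$ contributes the $|\Sigma|+2$ constraints
\[
z_u(\Sigma),\qquad z_v(\Sigma),\qquad z_u\big(\Pi_{uv}^{-1}(\tau)\big)+z_v\big(\Sigma\setminus\{\tau\}\big)\quad(\tau\in\Sigma).
\]
To draw a test, pick a uniform edge $(u,v)$ and two sets $S,S'\subseteq\Sigma$, each containing every label independently with probability $1-\epsilon$. The test is $(z_u(S)+z_v(S'))/2$. All these functions have width $1$.

\paragraph{Completeness}
At the indicator vector of a labeling that satisfies all the edges, all the tests and constraints are at most $1$. A test equals $1$ with probability $(1-\epsilon)^2$. So the system is $(1-2\epsilon)$-complete.

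\paragraph{Soundness}
Suppose that every labeling satisfies at most a fraction $\epsilon'$ of the edges. We show that the system is $(3\epsilon,\eta)$-sound. Let $z\ge0$ have average violation at most $\eta$. Call an edge \emph{clean} if all its constraints are at most $1+\sqrt\eta$. By Markov's inequality, the fraction of edges that are not clean is at most $(|\Sigma|+2)\sqrt\eta\le\epsilon$. For every vertex, define the list $\Lambda_u:=\{\sigma:z_{u,\sigma}\ge1/(4|\Sigma|)\}$.

Suppose that a test on a clean edge $(u,v)$ passes. Then $z_u(S)$ and $z_v(S')$ are at least $1-3\sqrt\eta$. Thus, $z_u(\Sigma\setminus S)$ and $z_v(\Sigma\setminus S')$ are at most $4\sqrt\eta<1/(4|\Sigma|)$, which gives $\Lambda_u\subseteq S$ and $\Lambda_v\subseteq S'$. Moreover, some label $\sigma$ has $z_{u,\sigma}\ge1/(2|\Sigma|)$. The constraint of $\tau:=\Pi_{uv}(\sigma)$ gives $z_{v,\tau}\ge1/(2|\Sigma|)-4\sqrt\eta$. So $\Lambda_u\times\Lambda_v$ contains a pair of labels satisfying the edge.

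A test on a clean edge with a list of more than $k$ labels therefore passes with probability at most $(1-\epsilon)^k\le\epsilon$. The edges whose lists have size at most $k$ and contain a satisfying pair form a fraction at most $k^2\epsilon'=\epsilon$, as is seen by labeling each vertex uniformly from its list. In total, a test passes with probability at most $3\epsilon$.

\paragraph{Parameters}
Apply Lemma~\ref{lem:red} with $n=2$, $n_0=\chi=1$, $\lambda=1+\epsilon$, and $\ell_0=K=\lceil(1+20\epsilon)\rho/\epsilon\rceil$. In the sound case, $\OPT\le(1+\epsilon)Z$. In the complete case,
\[
\frac{\OPT}\rho\ge\frac{(1-6\epsilon)(1+20\epsilon)}{1+\epsilon}\,Z\ge(1+3\epsilon)Z.
\]
Hence, a $(\rho,\epsilon Z)$-bi-approximation distinguishes the two cases. Finally,
\[
\epsilon Z\ge\frac{\epsilon\eta}{80K}\,\eu^{-(1+20\epsilon)\rho-\epsilon}\ge\kappa\,\eu^{-(1+21\epsilon)\rho}
\]
for some $\kappa>0$ that depends only on $\epsilon$, because $K$ is linear in $\rho$.
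\end{proof}

When the number of actions may be a larger constant, Theorem~\ref{thm:linear} cannot be improved at all.

\begin{theorem}\label{thm:exact}
For every $\rho\ge1$ and $0\le g<\eu^{-\rho}/\rho$, it is \NP-hard to find a $(\rho,g)$-bi-approximation, even when the number of actions is a constant depending only on $\rho$ and $g$.
\end{theorem}

\begin{proof}
Fix a rational $\epsilon>0$ with $5\epsilon<\eu^{-\rho}/\rho-g$. The distribution on $[0,1]$ that gives $[b,1]$ probability $\min\{1,\eu^{-\rho}/b\}$ has mean $(1+\rho)\eu^{-\rho}$. By moving mass downward, we obtain a finitely supported random variable $\theta\in[0,1]$, with rational values and probabilities, such that
\[
\E[\theta]\ge(1+\rho)\eu^{-\rho}-\epsilon\qquad\text{and}\qquad b\Pr[\theta\ge b]\le\eu^{-\rho}\quad\text{for all }b\ge0.
\]
Let $R:=1-\epsilon$, $c_\theta:=R(1-\theta)$, and $k:=\lceil1/\epsilon^2\rceil$. We use Theorem~\ref{thm:lc} with $\epsilon':=\epsilon^2$.

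\paragraph{Construction}
There is a signal for every $u\in X$ and $\sigma\in\Sigma$. Draw $T=(v,u_1,\dots,u_k)$ by letting $v\in Y$ be the endpoint of a uniform edge and $u_1,\dots,u_k$ independent uniform neighbors of $v$. The type is $(\theta,T)$, with independent components. For $\tau\in\Sigma$, let
\[
\phi_{T,\tau}(x):=\frac1k\sum_{i\in[k]}x_{u_i}\big(\Pi_{u_iv}^{-1}(\tau)\big).
\]
The type has the idle action, a \emph{working} action $\langle R,c_\theta,c_\theta\phi_{T,\tau}\rangle$ for every $\tau\in\Sigma$, and a \emph{decoy} $\langle0,1,x_{u_i}(\Sigma)\rangle$ for every $i\in[k]$.

\paragraph{Completeness}
Take $p_0=0$ and $\beta=1$, and let $x$ be the indicator on $X$ of a labeling that satisfies all the edges. No action gives the agent positive utility, and the working action of the label of $v$ is fully reimbursed. Thus, $\OPT\ge R\,\E[\theta]\ge(1+\rho)\eu^{-\rho}-2\epsilon$.

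\paragraph{Soundness}
Fix a contract. Call $u$ \emph{overpaid} if $\bar x_u(\Sigma)>2$. If $T$ contains an overpaid vertex, then by~\eqref{eq:pos} a decoy gives the agent more than $1$, so the principal's utility is negative.

Otherwise, let $\gamma_T:=\max_\tau\phi_{T,\tau}(\bar x)$. Only working actions can give the principal positive utility, and by~\eqref{eq:pos} they give at most $\beta^+$. Such an action is chosen only if $(1-\beta)R+c_\theta\gamma_T-c_\theta\ge0$, which implies $\theta\ge\beta-\gamma_T$. So, conditional on $T$, the principal earns at most
\[
\beta^+\Pr[\theta\ge\beta-\gamma_T]\le\eu^{-\rho}+\gamma_T.
\]

Let $y_u:=\bar x_u/2$ if $u$ is not overpaid, and $y_u:=0$ otherwise. Define vectors in $\mathbb{R}_+^\Sigma$ by $y_{uv}(\tau):=y_u(\Pi_{uv}^{-1}(\tau))$, and let $\hat y_v$ be the average of $y_{uv}$ over the neighbors $u$ of $v$. All these vectors have entries summing to at most $1$. Label each $u\in X$ with $\sigma$ with probability at least $y_{u,\sigma}$, and each $v\in Y$ with a largest coordinate of $\hat y_v$. This labeling shows that $\E\|\hat y_v\|_\infty\le\epsilon'$. Since the vertices $u_i$ are independent given $v$,
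\[
\E\Big\|\frac1k\sum_iy_{u_iv}\Big\|_2^2\le\frac1k+\E\|\hat y_v\|_2^2\le\frac1k+\E\|\hat y_v\|_\infty\le2\epsilon^2.
\]
When $T$ has no overpaid vertex, $\gamma_T\le2\|\frac1k\sum_iy_{u_iv}\|_2$. Hence, $\OPT\le\eu^{-\rho}+3\epsilon$.

In the complete case, a $(\rho,g)$-bi-approximation earns at least $\eu^{-\rho}+\eu^{-\rho}/\rho-2\epsilon-g>\eu^{-\rho}+3\epsilon$. So it distinguishes the two cases.
\end{proof}

\section{Discussion}

Whether linear contracts are the best tractable ones depends on the measure. For bi-approximations with an unrestricted number of actions, they are exactly optimal. For multiplicative approximations with many types, they lose a logarithmic factor more than necessary. Having few actions helps little: with two actions, the multiplicative loss is still nearly linear in the number of types, and the exponent of the additive term is unchanged.

We leave two problems open. The algorithm of Theorem~\ref{thm:alg} is randomized, and we do not know a deterministic one with the same guarantee. Moreover, for a fixed number of actions, our results determine the best additive term only up to a factor $\eu^{o(\rho)}$. By Theorem~\ref{thm:fixed}, its exact value is not the one given by linear contracts.

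\begin{thebibliography}{99}

\bibitem[Alon et~al.(2021)]{adt21}
T.~Alon, P.~D\"utting, and I.~Talgam-Cohen.
Contracts with private cost per unit-of-effort.
In \emph{EC}, 2021. arXiv:2111.09179.

\bibitem[Arora et~al.(1998)]{almss98}
S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy.
Proof verification and the hardness of approximation problems.
\emph{Journal of the ACM}, 45(3), 1998.

\bibitem[Bergemann and Schlag(2008)]{bs08}
D.~Bergemann and K.~Schlag.
Pricing without priors.
\emph{Journal of the European Economic Association}, 6(2--3), 2008.

\bibitem[Bernasconi et~al.(2025)]{bcc25}
M.~Bernasconi, M.~Castiglioni, and A.~Celli.
Single-dimensional contract design: Efficient algorithms and learning.
arXiv:2502.11661, 2025.

\bibitem[Castiglioni et~al.(2021)]{cmg21}
M.~Castiglioni, A.~Marchesi, and N.~Gatti.
Bayesian agency: Linear versus tractable contracts.
In \emph{EC}, 2021. arXiv:2106.00319.

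\bibitem[Castiglioni et~al.(2022)]{cmg22}
M.~Castiglioni, A.~Marchesi, and N.~Gatti.
Designing menus of contracts efficiently: The power of randomization.
In \emph{EC}, 2022. arXiv:2202.10966.

\bibitem[Castiglioni et~al.(2025)]{cclxz25}
M.~Castiglioni, J.~Chen, M.~Li, H.~Xu, and S.~Zuo.
A reduction from multi-parameter to single-parameter Bayesian contract design.
In \emph{SODA}, 2025. arXiv:2404.03476.

\bibitem[Clarkson(1995)]{clarkson95}
K.~L. Clarkson.
Las Vegas algorithms for linear and integer programming when the dimension is small.
\emph{Journal of the ACM}, 42(2), 1995.

\bibitem[Dell et~al.(2014)]{dhmtw14}
H.~Dell, T.~Husfeldt, D.~Marx, N.~Taslaman, and M.~Wahl\'en.
Exponential time complexity of the permanent and the Tutte polynomial.
\emph{ACM Transactions on Algorithms}, 10(4), 2014.

\bibitem[Dinur and Safra(2005)]{ds05}
I.~Dinur and S.~Safra.
On the hardness of approximating minimum vertex cover.
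\emph{Annals of Mathematics}, 162(1), 2005.

\bibitem[D\"utting et~al.(2019)]{drt19}
P.~D\"utting, T.~Roughgarden, and I.~Talgam-Cohen.
Simple versus optimal contracts.
In \emph{EC}, 2019. arXiv:1808.03713.

\bibitem[D\"utting et~al.(2021)]{drt21}
P.~D\"utting, T.~Roughgarden, and I.~Talgam-Cohen.
The complexity of contracts.
\emph{SIAM Journal on Computing}, 50(1), 2021.

\bibitem[Feige(1998)]{feige98}
U.~Feige.
A threshold of $\ln n$ for approximating set cover.
\emph{Journal of the ACM}, 45(4), 1998.

\bibitem[G\"artner and Welzl(2001)]{gw01}
B.~G\"artner and E.~Welzl.
A simple sampling lemma: Analysis and applications in geometric optimization.
\emph{Discrete \& Computational Geometry}, 25(4), 2001.

\bibitem[Guruganesh et~al.(2021)]{gsw21}
G.~Guruganesh, J.~Schneider, and J.~Wang.
Contracts under moral hazard and adverse selection.
In \emph{EC}, 2021. arXiv:2010.06742.

\bibitem[Impagliazzo and Paturi(2001)]{ip01}
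R.~Impagliazzo and R.~Paturi.
On the complexity of $k$-SAT.
\emph{Journal of Computer and System Sciences}, 62(2), 2001.

\bibitem[Raz(1998)]{raz98}
R.~Raz.
A parallel repetition theorem.
\emph{SIAM Journal on Computing}, 27(3), 1998.

\end{thebibliography}

\end{document}
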